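# Saturation of the Spectral Statistics in the Quantized Cardioid Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract:**
The long-range spectral statistics of the cardioid billiard are analysed without semiclassical approximation, smoothing of the staircase, or ensemble average. For both symmetry classes it is proved that the rigidity saturates at the variance of the mode fluctuations for correlation lengths $L\gg\sqrt E$. The number variance, averaged over $L$, saturates at twice this value. The same holds for a class of piecewise smooth billiards containing the stadium and the Sinai billiard. For the cardioid the onset of saturation is tied sharply to the shortest periodic orbit, and the oscillation which this orbit produces in the number variance is computed exactly. The proofs rest on a Poisson relation that includes the orbits running into the cusp. In addition, the cusp is found to contribute the term $-\sqrt2\,E^{-1/4}/(20\pi^{3/2})$ to Weyl's law for even symmetry.

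# 1 Introduction

The energy levels of a classically chaotic system are expected to be correlated like the eigenvalues of a large random matrix [2]. Berry [3] argued from Gutzwiller's trace formula that this can hold only up to a correlation length fixed by the shortest periodic orbit. Beyond it the rigidity $\Delta_3$ and the number variance $\Sigma^2$ should stop growing. Their saturation values should satisfy $\Sigma^2_\infty=2\Delta_\infty$, and $\Delta_\infty$ should be the variance of the oscillatory part of the staircase (see [5] for a review). The last assertion supplies the normalization in the conjecture of Aurich, Bolte and Steiner [4] that the mode fluctuations of chaotic systems are Gaussian.

Bäcker, Steiner and Stifter [1] tested these expectations numerically on 11000 levels in each symmetry class of the cardioid billiard. They also noticed structures in the trace formula which they attributed to orbits hitting the cusp. Such orbits were subsequently treated semiclassically by Bruus and Whelan [6].

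Rigorous results on these statistics concern integrable systems [7], arithmetic surfaces [8], or smoothed statistics of random ensembles [9]. In the last direction Moy [10] has recently obtained GOE fluctuations for randomly perturbed Anosov systems in logarithmically small windows. To our knowledge saturation has not been proved for the unsmoothed statistics of any individual chaotic billiard. One obstacle is that the size of the fluctuations is unknown. For the cardioid a second obstacle is the cusp, where the curvature diverges. The Poisson relations and propagation theorems for smooth boundaries [11], cones and smooth corners [12] do not cover it.

In this paper we prove saturation. Let $V$ be the mean square of the mode fluctuations in a smooth window of width $\delta$ around the unfolded energy $X$. For either symmetry class of the cardioid, every $\epsilon>0$ and $L=o(\delta)$, we obtain

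$$1-\Big(\frac{16}{9}+\epsilon\Big)\frac{X}{L^2}-o(1)\ \le\ \frac{\Delta_3(L)}{V}\ \le\ 1+o(1),$$

together with the corresponding statement for $\Sigma^2$. The first obstacle is avoided by proving only that the fluctuations contain no low frequencies, which requires no bound on $V$. The second is overcome by an escape estimate of Mourre type. The Gaussian shape of the limit distribution is not proved here.

Section 2 describes the billiard and determines its shortest orbit. Section 3 derives the statistical results from a sharpened form of Weyl's law, which is proved in section 4 together with the Poisson relation. Section 5 contains a discussion.

# 2 The Cardioid Billiard

In polar coordinates centred at the cusp $O$, the cardioid is $\Omega=\{r<1+\cos\varphi\}$. The curve $\Gamma=\partial\Omega\setminus\{O\}$ has positive curvature. At a point $q\in\Gamma$ the outward normal $n$ has direction $3\varphi/2$, and

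$$q\cdot n=2\cos^3(\varphi/2),\qquad q\wedge n=r\sin(\varphi/2).\tag{1}$$

Let $P=-\Delta$ with Dirichlet conditions have eigenvalues $E_j=p_j^2$, and let $\sigma$ be the reflection in the symmetry line. The even $(+)$ and odd $(-)$ levels are those of the convex upper half $\Omega_+$, with a Neumann or a Dirichlet condition on that line.

More generally, we call a bounded planar billiard *admissible* if it has the following two properties.

- Its boundary consists of finitely many arcs, smooth except possibly at their end points (the vertices). Each arc carries a Dirichlet or a Neumann condition.
- In polar coordinates at each vertex the domain is $\varphi_1(r)<\varphi<\varphi_2(r)$, where the $\varphi_i$ are smooth functions of $\sqrt r$ and $\alpha=\varphi_2(0)-\varphi_1(0)\in(0,2\pi]$.

The cardioid and its halves are admissible, since $\arccos(r-1)=\pi-2\arcsin\sqrt{r/2}$. So are the stadium and the Sinai billiard.

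Near any boundary point, keeping $r$ fixed and rescaling the angle linearly maps the domain onto a sector $S$. For an interior point we let $S$ be the plane. The Dirichlet integral and the squared norm become $\int G\nabla u\cdot\nabla u$ and $\int w|u|^2$, where

$$(r\partial_r)^k(G-1)=O(\sqrt r),\qquad (r\partial_r)^k(w-1)=O(\sqrt r),\qquad k\ge0.\tag{2}$$

A *ray* in the cardioid is a unit-speed billiard motion avoiding $O$, gliding along $\Gamma$ included. Rays depend continuously on their initial data [17, §24.3]. A *trajectory* is a succession of rays joined at $O$, with no condition on the directions there. It is *closed* if it is periodic up to $\sigma$. We write $\mathcal L$ for the set of lengths of closed trajectories.

In the chart (2) at $O$, consider the product $q\cdot\xi$ of position and momentum. It is continuous at reflections, is bounded by $2r$, and increases at the rate $1+O(\sqrt r)$. Hence $r(t)+r(t')\ge|t-t'|/4$ as long as a trajectory stays near $O$. Visits to $O$ are therefore uniformly separated in time, and uniform limits of trajectories are trajectories.

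**Lemma 1.** *The unique shortest closed trajectory is the vertical chord through $\varphi=\pm\pi/3$, of length $\ell_0=3\sqrt3/2$. There is $\ell_1>\ell_0$ with $\mathcal L\cap(0,\ell_1)=\{\ell_0\}$.*

*Proof.* Fold the trajectory into $\Omega_+$. Its velocity satisfies $d\xi=-n\,dm$ with a positive measure $m$.

If it avoids $O$, we use the inradius bound of Ghomi [18], whose proof we recall for this case. Put $\varrho=\ell_0/4$, $c=(3/4,\varrho)$ and $\varphi=\pi/3+2\vartheta$. On the symmetry line $(q-c)\cdot n=\varrho$. On the curved arc (1) gives

$$(q-c)\cdot n-\varrho=(1-\cos\vartheta)\big[\varrho(4\cos^2\vartheta+4\cos\vartheta-1)-(1+\cos\vartheta)\sin\vartheta\big].$$

The bracket is positive, because $\cos\vartheta>1/2$ and $(1+\cos\vartheta)\sin\vartheta\le2\varrho$. Integrating $d((q-c)\cdot\xi)$ over a period yields

$$\ell=\oint(q-c)\cdot n\,dm\ge\varrho\oint dm .$$

Suppose $\oint dm<4$. Then the closed curve traced by $\xi$ lies in a disc of radius less than one, so all velocities lie in an open half-plane. This contradicts $\oint\xi\,dt=0$. Hence $\ell\ge\ell_0$. Equality forces every impact to have a vertical normal, which leaves only the vertical chord.

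Now suppose that a ray from $O$ to $O$ has length less than 3. It stays in $r<3/2$, so its impacts on the arc have $\varphi>\pi/3$ and $n_1<0$. Thus $q_1(t)$ is convex, hence nonpositive, and the ray never meets the symmetry line. By (1) each impact strictly decreases the angular momentum about $O$, which vanishes at both ends. So there is no impact, which is absurd.

Finally, closed trajectories whose lengths tend to $\ell_0$ converge to the vertical chord. They eventually have one impact on the arc per period. Its normal must be vertical, so they coincide with the chord. ∎

# 3 Spectral Statistics

## 3.1 Spectral Staircase and Weyl's Law

Let $N(E)$ be the spectral staircase of an admissible billiard. Its Weyl polynomial is

$$\bar N(E)=\frac{\text{area}}{4\pi}E-\frac{|\partial_D|-|\partial_N|}{4\pi}\sqrt E+\frac1{12\pi}\int\kappa\,ds+\sum_{\text{vertices}}c(\alpha).\tag{3}$$

Here $|\partial_D|$ and $|\partial_N|$ are the lengths of the Dirichlet and Neumann parts. The corner constant is $c(\alpha)=(\pi^2-\alpha^2)/24\pi\alpha$ between equal boundary conditions and $c(\alpha)=-(\pi^2+2\alpha^2)/48\pi\alpha$ between different ones [13]. For the cardioid this gives the expressions used in [1],

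$$\bar N^-=\tfrac3{16}E-\tfrac3{2\pi}\sqrt E+\tfrac3{16},\qquad \bar N^+=\tfrac3{16}E-\tfrac1{2\pi}\sqrt E .$$

Put $\mathcal N(p)=\operatorname{sgn}(p)N(p^2)$ and $\hat k(t)=\int k(u)e^{-itu}du$. Throughout, $\rho$ is a real even function with $\hat\rho\in C_c^\infty$ and $\hat\rho=1$ near 0, and $\epsilon>0$ is arbitrary.

**Theorem 1.** *(a) For every admissible billiard there is $\ell_*>0$ such that, whenever $\operatorname{supp}\hat\rho\subset(-\ell_*,\ell_*)$,*

$$\rho*\mathcal N(p)=\bar N(p^2)+O(p^{-1/2+\epsilon}).$$

*(b) For the cardioid, whenever $\operatorname{supp}\hat\rho\subset(-\ell_1,\ell_1)$,*

$$\rho*\mathcal N^\pm(p)=\bar N^\pm(p^2)\pm\frac{\sqrt2}{3\pi}\hat\rho(\ell_0)\cos\ell_0p+b^\pm p^{-1/2}+O(p^{-1+\epsilon}),$$

*where $b^-=0$ and $b^+=-\sqrt2/(20\pi^{3/2})$. In particular $\ell_*=\ell_0$ is allowed, and no larger value is.*

Three-term laws are known for heat traces of curvilinear polygons [13] and for Riesz means of polygons [14]. These average over ranges of $p$ comparable to $p$ itself. Theorem 1 resolves the scale $\Delta p\sim1$, which is what the statistics require. It is proved in section 4.

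## 3.2 $\delta_n$-Statistic

Let $x=\bar N(E)$ be the unfolded energy. Put $f(x)=N(E)-x$ for $x$ above a fixed large constant, and $f=0$ below it. The $\delta_n$ of [1] are the values of $f$ at the levels, taken halfway up each step.

Fix $\eta>0$, let $X^{1/2+\eta}\le\delta\le X^{1-\eta}$, and define

$$\langle F\rangle=\int F(x)v(x)^2dx,\qquad v(x)=\frac1{\sqrt{2\delta}}\operatorname{sech}\frac{x-X}\delta,\qquad V=\langle f^2\rangle .$$

Since $f$ grows at most polynomially, the region $|x-X|>X^{1-\eta/2}$ contributes $O(X^{-\infty})$, that is, less than any power. We discard it by a smooth cut-off when convenient. As $N$ is an integer, $|f(x)|\ge\operatorname{dist}(x,\mathbb Z)$, and so

$$V\ge\tfrac1{12}-o(1).\tag{4}$$

Let $\Lambda=dx/dp$ at $x=X$. It is of order $\sqrt X$, and for the cardioid $\Lambda/\ell_0\sim\sqrt X/3$.

Given $\ell>0$, choose $\rho$ with $\hat\rho=1$ on a neighbourhood of $[-\ell,\ell]$. Split $f=f_0+f_1$, where $f_0=\rho*\mathcal N(p)-x$ and $f_1=(\mathcal N-\rho*\mathcal N)(p)$.

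**Lemma 2.** *Let $a$ be supported in $|x-X|\le CX^{1-\eta/2}$, with $|a^{(j)}|\le C_jX^{-j(1/2+\eta')}$ for some $\eta'>0$. Then, uniformly for $|\tau|\le\ell/\Lambda$,*

$$\int a(x)e^{-i\tau x}f_1(x)\,dx=O(X^{-\infty}).$$

*Proof.* In the variable $p$ the integral pairs $\mathcal N-\rho*\mathcal N$ with $\Phi(p)=a(x(p))e^{-i\tau x(p)}x'(p)$. The Fourier transform of the first factor is a fixed tempered distribution supported in $|t|\ge\ell'$, for some $\ell'>\ell$.

On the support of $\Phi$ we have $x'=\Lambda(1+o(1))$, $\tau x''=O(X^{-1/2})$ and $x'''=0$. For $|t|\ge(\ell+\ell')/2$ the phase $tp+\tau x(p)$ therefore has a derivative of size $|t|$. Each integration by parts gains $|t|^{-1}X^{-\min(\eta',1/2)}$. Hence all Schwartz seminorms of $\hat\Phi$ on this region are $O(X^{-\infty})$. ∎

From now on fix $\ell<\ell_*$, where $\ell_*=\ell_0$ for the cardioid, and take $\operatorname{supp}\hat\rho\subset(-\ell_*,\ell_*)$. Lemma 2 with $a=v^2$ and $\tau=0$, together with Theorem 1, gives

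$$\langle f\rangle=O(X^{-1/4+\epsilon}),\qquad\text{and for the cardioid}\quad\langle f\rangle=(b^\pm+o(1))E^{-1/4},\tag{5}$$

where $E$ is the energy at the centre of the window. This justifies the use of the $\delta_n$ as a test of completeness.

Over the range $E<5.9\cdot10^4$ of [1], the term $b^+E^{-1/4}$ has mean $-0.0011$. The means reported there are $-0.0022$ (even) and $-0.0007$ (odd). Sign and magnitude are consistent, although edge effects of their rectangular window may be of similar size.

The measure $d\nu=|\widehat{vf}(\tau)|^2d\tau/2\pi$ has total mass $V$. Lemma 2 with $a=v$ and Plancherel's theorem give

$$\nu\big([-\ell/\Lambda,\ell/\Lambda]\big)\le2\langle f_0^2\rangle+O(X^{-\infty})=O(X^{-1/2+\epsilon}).\tag{6}$$

## 3.3 Number Variance

The number variance is

$$\Sigma^2(L)=\big\langle(f(x+L/2)-f(x-L/2))^2\big\rangle .$$

**Theorem 2.** *(a) For every admissible billiard, uniformly in $0<L\le\delta$,*

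$$\Big|\frac1{2VL}\int_0^L\Sigma^2(L')\,dL'-1\Big|\le\frac{\Lambda}{\ell L}+O\Big(\frac L\delta+X^{-1/2+\epsilon}\Big).$$

*(b) Let $k$ be real and even, with $\hat k\in C_c^\infty$ supported in $0<|t|<\ell_*$. Then $\int\Sigma^2(\Lambda|u|)k(u)\,du\to0$ as $X\to\infty$. For either symmetry class of the cardioid, if $\hat k$ is supported in $0<|t|<\ell_1$,*

$$\lim_{X\to\infty}\int\Sigma^2(\Lambda|u|)\,k(u)\,du=-\frac2{9\pi^2}\,\hat k(\ell_0).\tag{7}$$

*Proof.* (a) Since $|v'|\le v/\delta$, we have

$$v(x)f(x+y)=(vf)(x+y)\,\big(1+O(L/\delta)\big),\qquad|y|\le L.\tag{8}$$

By Plancherel's theorem, $\Sigma^2(L)=\int4\sin^2(L\tau/2)\,d\nu+O(VL/\delta)$. Averaging over $L$ replaces the integrand by $2(1-\sin L\tau/L\tau)$. Now use (4) and (6).

(b) Cut off smoothly at $|u|\sim X^{\eta/4}$, which costs $O(X^{-\infty})$, and expand the square. The two square terms are

$$\int f(y)^2\int v(y\mp\Lambda u/2)^2k(u)\,du\,dy .$$

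All moments of $k$ vanish and $\Lambda/\delta=O(X^{-\eta})$, so Taylor's formula shows that they are $O(X^{-\infty})$. The cross term is

$$-\frac2\Lambda\iint v\Big(\frac{y+z}2\Big)^2k\Big(\frac{y-z}\Lambda\Big)f(y)f(z)\,dy\,dz .$$

Choose $\ell$ with $\operatorname{supp}\hat k\subset[-\ell,\ell]$, and write $k$ as a Fourier integral. Lemma 2, applied in $y$ and then in $z$, replaces $f$ by $f_0$ in both places. In the general case $f_0=o(1)$, and the limit is zero.

For (7) take $\ell_0<\ell<\ell_1$ and $\operatorname{supp}\hat\rho\subset(-\ell_1,\ell_1)$. Then $f_0=\pm(\sqrt2/3\pi)\cos\ell_0p+o(1)$. Put $y,z=x\pm\Lambda u/2$, so that $p(y)-p(z)=u(1+o(1))$. In the product of the cosines, the term $\cos\ell_0(p(y)+p(z))$ averages to zero because $\delta/\Lambda\to\infty$. What remains is $-(2/9\pi^2)\int k(u)\cos\ell_0u\,du$. ∎

The GOE law $\Sigma^2\approx(2/\pi^2)\log L+\text{const}$ would give the limit $-\pi^{-2}\int\hat k(t)|t|^{-1}dt$ in (b). It therefore fails already for $L$ of order $\sqrt X$.

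## 3.4 Spectral Rigidity

The rigidity is

$$\Delta_3(L)=\Big\langle\min_{a,b}\frac1L\int_{-L/2}^{L/2}\big(f(x+y)-a-by\big)^2dy\Big\rangle .$$

**Theorem 3.** *For every admissible billiard, uniformly in $0<L\le\delta$,*

$$-16\Big(\frac\Lambda{\ell L}\Big)^2-O\Big(\frac L\delta+X^{-1/2+\epsilon}\Big)\le\frac{\Delta_3(L)}V-1\le O\Big(\frac L\delta\Big).$$

*Proof.* The quantity $\sqrt{\Delta_3}$ is the norm of an orthogonal projection of $v(x)f(x+y)$ in $L^2(dx\,dy/L)$. By (8) we may replace this function by $(vf)(x+y)$ at a cost $O(VL/\delta)$ in $\Delta_3$. Projecting $e^{i\tau y}$ on the first two Legendre polynomials gives

$$\Delta_3(L)=\int\big[1-J(L\tau/2)\big]d\nu+O(VL/\delta),$$

where

$$z^2J(z)=\sin^2z+3\Big(\frac{\sin z}z-\cos z\Big)^2 .$$

Bessel's inequality gives $0\le J\le1$, so $z^2J\le4$ for $|z|\le2$. For $|z|\ge2$, the right-hand side is a quadratic form in $(\sin z,\cos z)$ with trace $4+3/z^2$ and determinant 3. Its eigenvalues are at most 4. Thus $J(z)\le4/z^2$ for all $z$, and (4) and (6) finish the proof. ∎

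For the cardioid, taking $\ell$ close to $\ell_0$ gives the inequality stated in the introduction. In general, take $\delta=X^{1-\eta}$ and $1/2<a<b<1-\eta$. Then $\Delta_3(X^b)/\Delta_3(X^a)\to1$, whereas the GOE predicts $b/a$.

## 3.5 The Mode-Fluctuation Distribution $P(W)$

Theorem 3 allows one to define $\Delta_\infty$ as $\Delta_3(L)$ for any $L$ with $\sqrt X\ll L\ll\delta$, the choice being asymptotically irrelevant. Let $\Sigma_\infty^2$ be the mean of $\Sigma^2$ over $[0,L]$. Theorems 2 and 3, with (4) and (5), give the following.

**Corollary.** *For every admissible billiard, $\Delta_\infty\sim V$ and $\Sigma^2_\infty\sim2\Delta_\infty$. The normalized mode fluctuation $W=f/\sqrt{\Delta_\infty}$ satisfies $\langle W\rangle\to0$ and $\langle W^2\rangle\to1$.*

These are the two saturation identities tested in [1] and the first two moments of the conjecture of [4].

# 4 The Trace of the Wave Kernel

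The cosine-modulated heat trace of [1] is a Gaussian smoothing of the wave trace $\sum_j\cos p_jt$. We work with the latter.

Finite propagation speed is used repeatedly in the following form, which we call *locality*. For a Schwartz function $F$, write $F(h^2P)$ as a superposition of the operators $\cos t\sqrt P$. Then $F(h^2P)$ has norm $O((h/d)^\infty)$ between sets at distance $d$. Changing the billiard at distance $d$ from $\operatorname{supp}\chi$ changes $\operatorname{Tr}\chi F(h^2P)$ by $O(h^{-2}(h/d)^\infty)$. The constants are bounded by seminorms of $F$.

## 4.1 Escape from a Vertex

Fix a chart (2). Cut off $G-1$ and $w-1$ between $r_0$ and $2r_0$. This defines a model operator $P_0$ on the infinite sector, which we realize on $L^2(S)$ by multiplying with $\sqrt w$. For data in $r\le r_0/2$ and times $|t|\le t_0=r_0/2$, the waves of $P$ and $P_0$ agree.

We use the following theorem of Hunziker, Sigal and Soffer [15, Theorem 1.1]. Let $H$ and $A$ be self-adjoint, and let all iterated commutators of $A$ with $C_c^\infty$ functions of $H$ be bounded. Suppose $i[H,A]\ge\theta>0$ on the spectral subspace of $H$ for an open interval $I$. Then for $g\in C_c^\infty(I)$ and $0<\vartheta<\theta$, uniformly in $a$,

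$$\|1(A<a+\vartheta\tau)\,e^{-i\tau H}g(H)\,1(A>a)\|=O(\tau^{-\infty}).$$

Let $A$ generate the dilations $u\mapsto e^su(e^s\cdot)$, which preserve the form domain. Consider

$$R=(1+h^2P_0)^{-1}=w^{1/2}\big(w-h^2\nabla\cdot G\nabla\big)^{-1}w^{1/2}.\tag{9}$$

This bounded operator depends smoothly on $\log h$ and on $(G,w)\in L^\infty$, with bounds independent of $h$. Dilation replaces $(G,w,h)$ by $(G(e^s\cdot),w(e^s\cdot),e^{-s}h)$. By (2), all iterated commutators of $A$ with smooth functions of $R$ are therefore bounded uniformly in $h$.

Let $H$ be a smooth monotone function of $R$ which equals $h\sqrt{P_0}$ where the latter lies in $[1/4,4]$. Then $i[H,A]=h\partial_hH+O(\sqrt{r_0})$. For small $r_0$ this is at least $1/4$ on the spectral subspace for $I=(1/3,3)$.

Apply the cited theorem to the direct sum over an arbitrary sequence of values of $h$. For $g_1\in C_c^\infty(I)$ and all intervals $\mathcal J$ of length at most $|\tau|/10$ we get, uniformly in $h$,

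$$\|1_{\mathcal J}(A)\,e^{-i\tau H}g_1(H)\,1_{\mathcal J}(A)\|=O(|\tau|^{-\infty}).\tag{10}$$

**Lemma 3.** *Let $g\in C_c^\infty(I)$, let $\chi$ be a smooth cut-off supported in $r<r_0/2$, and put $K=g(H)\chi$.*

*(i) For every $\beta>0$, $\operatorname{Tr}K^*e^{-it\sqrt{P_0}}K=O(h^\infty)$ uniformly in $|t|\ge h^{1-\beta}$.*

*(ii) There is $C_0$, independent of $\varepsilon$, with the following property. If $\chi$ is supported in $r\le\varepsilon$, then $\|K^*e^{-it\sqrt{P_0}}K\|=O(h^\infty)$ uniformly in $|t|\ge C_0\varepsilon$.*

*Proof.* Take $g_1=1$ on $\operatorname{supp}g$ and $\tau=t/h$. We may replace $e^{-it\sqrt{P_0}}$ by $e^{-i\tau H}g_1(H)$.

Suppose that $B$ has bounded iterated commutators with $A$, and let $\operatorname{supp}\hat\rho\subset[-1,1]$. Define

$$B_d=\int\rho(s)\,e^{isA/d}Be^{-isA/d}\,ds .$$

Taylor's formula gives $\|B-B_d\|=O(d^{-\infty})$. Moreover $B_d$ shifts the spectral support with respect to $A$ by at most $d$.

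(i) The trace norm of $K$ is $O(h^{-2})$. Indeed, by the Gaussian bound on the heat kernel, $e^{-h^2P_0}\chi$ is the product of the Hilbert–Schmidt operators $e^{-h^2P_0/2}(1+r^2)^{-1}$ and $(1+r^2)e^{-h^2P_0/2}\chi$. With $d=|\tau|/40$ we may therefore replace $K$ by $K_d$.

Let $\Pi_n$ be the spectral projections of $A$ on consecutive intervals of length $d$. The range of $K_d\Pi_n$ belongs to an interval of length $3d$. By (10) the trace is at most

$$O(|\tau|^{-\infty})\sum_n\|K_d\Pi_n\|_{HS}^2=O(h^\infty).$$

(ii) Let $\chi_1=1$ for $r\le2\varepsilon$ and $\chi_1=0$ for $r\ge3\varepsilon$, and put $T=g_1(H)\chi_1$. Locality gives $K=TK+O(h^\infty)$. We have $\|\chi_1Au\|\le3\varepsilon\|\nabla u\|+\|u\|$, and the commutators of $A$ with $g_1(H)$ and $\chi_1$ are bounded. Hence $\|AT\|\le C_1\varepsilon/h$ for small $h$, with $C_1$ independent of $\varepsilon$.

Put $m(a)=\|1(|A|>a)K\|$ and $d=h^{-1/2}$. Comparison of $T$ with $T_d$ gives

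$$m(a)\le\tfrac12m(a-d)+O(h^\infty),\qquad a\ge2C_1\varepsilon/h .$$

Iterating about $C_1\varepsilon h^{-1/2}$ times shows $m(3C_1\varepsilon/h)=O(h^\infty)$. Now apply (10), with $C_0=60C_1$. ∎

Time derivatives cost only powers of $h^{-1}$. Summing (ii) over dyadic frequencies therefore shows, for $\chi$ supported in $r\le\varepsilon$, that

$$\chi\,\frac{\sin t\sqrt P}{\sqrt P}\,\chi\quad\text{is norm-smooth in }t\text{ for }C_0\varepsilon<t<t_0 .\tag{11}$$

## 4.2 Short Times and Weyl's Law

**Lemma 4.** *For an admissible billiard and $F\in C_c^\infty((-4,4))$,*

$$\operatorname{Tr}F(h^2P)=-\int_0^\infty\bar N(E)\,\partial_EF(h^2E)\,dE+O\big(h^{1/2-\epsilon}\|F\|_{C^M}\big),$$

*where $M$ depends on $\epsilon$. For the half cardioid the error is $O(h^{1-\epsilon}\|F\|_{C^M})$ if $b^\pm E^{-1/4}$ is added to $\bar N^\pm$.*

*Proof.* We omit the factor $\|F\|_{C^M}$. Put $d=h^{1-\gamma}$ with $\gamma$ small. Let $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$.

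*Straightened vertices.* At each vertex multiply $\varphi_i(r)-\varphi_i(0)$ by $1-\zeta(r/d)$. This produces a billiard $\Omega'$ whose curvature vanishes for $r<d$ and satisfies $\kappa^{(j)}=O(r^{-1/2-j})$. Lengths change by $O(d^2)$, the area changes by $O(d^{5/2})$, and $\int\kappa\,ds$ is unchanged.

We use the standard local expansion at a smooth boundary [16]. It states that $\operatorname{Tr}\chi F(h^2P)$ has a complete expansion in powers $h^{k-2}$. The coefficients are the local heat invariants, multiplied by universal functionals of $F$. The remainders are controlled by finitely many derivatives of $F$, uniformly when the boundary and $\chi$ range over bounded sets in $C^\infty$.

Apply this on dyadic shells around the vertices, rescaled to unit size. The effective parameter is $h/r=O(h^\gamma)$, so the remainders can be made arbitrarily small. Each straight corner adds $c(\alpha)F(0)$. Indeed, by locality its contribution is a tempered functional of $F$, and on every exponential $e^{-tE}$ it equals the heat constant $c(\alpha)$.

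The coefficients are linear in $\chi$, so they add up to those for $\chi=1$. The terms with $k\le2$ give (3) for $\Omega'$. For $k\ge3$, the terms linear in $\kappa$ are derivatives and integrate to zero. The others are bounded by $Ch^{k-2}\int_d^1r^{2-k}dr=O(h\log h^{-1})$.

*Restoring the vertices.* By locality we may compare the two billiards inside a sector truncated at radius $10d$, with their boundary displacements cut off by $\zeta(r/3d)$. Multiply either displacement by $\theta\in[0,1]$. By (2) and (9), the $k$-th $\theta$-derivative of $R$ has norm $O(d^{k/2})$.

The operator $F(h^2P)$ and its $\theta$-derivatives have rank $O(d^2/h^2)=O(h^{-2\gamma})$. Hence the first and second derivatives of the trace are $O(h^{-2\gamma}d^{1/2})$ and $O(h^{-2\gamma}d)$. The first of these bounds proves the general assertion.

*The cusp.* At the right-angled vertex of $\Omega_+$ the perturbation is $O(d)$, and the resulting error is $O(h^{1-3\gamma})$. At $O$ we keep the first-order term. The inward displacement of the Dirichlet side is

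$$U(r)=r\big(\pi-\arccos(r-1)\big)=\sqrt2\,r^{3/2}+O(r^{5/2}).$$

Hadamard's formula $\partial_\theta E_j=\int U(\partial_n\psi_j)^2dr$ remains valid at the junction. To see this, cut the deformation off at a small radius and use $\nabla\psi_j\in L^2$. Up to $O(h^{1-3\gamma})$, the difference of the two traces is thus

$$\int\zeta(r/d)\,U(r)\,h^{-2}B_F(r/h)\,dr,$$

where separation of variables in the half-plane gives

$$B_F(r)=\frac2{\pi r^2}\int_0^\infty F'(p^2)\sum_\mu\mu^2J_\mu(pr)^2\,p\,dp .$$

For odd symmetry $\mu=1,2,\dots$, and $B_F$ is the constant $-\frac1{4\pi}\int_0^\infty F\,dE$. This exactly restores the area term.

For even symmetry $\mu=\frac12,\frac32,\dots$, and $B_F$ is the same constant plus a function $b_F$. The latter is $O(1/r)$ at 0 and, by locality, rapidly decreasing at infinity. It contributes

$$\sqrt2\,h^{1/2}\int_0^\infty r^{3/2}b_F(r)\,dr+O(h^{3/2}).$$

This integral is a tempered functional of $F$ on $[0,\infty)$, so it is determined by its values on $e^{-tE}$. By scaling it suffices to take $t=1$. Weber's integral then gives

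$$B_F=-\frac{e^{-z}}{\pi r^2}\sum_\mu\mu^2I_\mu(z),\qquad z=r^2/2 .$$

The recurrence $2I_\mu'=I_{\mu-1}+I_{\mu+1}$ shows that $Y=\sum I_\mu$ satisfies $Y'=Y+e^{-z}/\sqrt{2\pi z}$. Hence $Y=\frac12e^z\operatorname{erf}\sqrt{2z}$. Bessel's equation gives $\sum\mu^2I_\mu=z^2Y''+zY'-z^2Y$, and therefore

$$b_F(r)=-\frac1{4\pi}\Big(\frac{e^{-r^2}}{\sqrt\pi\,r}-\operatorname{erfc}r\Big).$$

It follows that

$$\sqrt2\int_0^\infty r^{3/2}b_F\,dr=-\frac{\sqrt2\,\Gamma(\frac34)}{4\pi^{3/2}}\Big(\frac12-\frac3{10}\Big)=b^+\,\Gamma(\tfrac34).$$

This equals $-\int b^+E^{-1/4}F'(E)\,dE$, as claimed. ∎

*Proof of Theorem 1 for small support.* Choose a finite partition of unity $\sum\chi_i^2=1$ subordinate to the charts, and let $\ell_*$ be the least of the times $t_0$. Put $h=1/p$, $T=p^{-1+\beta}$ and $\rho_T(u)=T\rho(Tu)$. Then

$$(\rho-\rho_T)*\mathcal N(p)=\operatorname{Tr}\big[m(p-\sqrt P)+m(p+\sqrt P)\big],\qquad\hat m(t)=\frac{\hat\rho(t)-\hat\rho(t/T)}{it}.$$

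Since $\hat m$ is supported in $cT\le|t|<\ell_*$, each localized trace can be computed in its model. The function $m$ decays rapidly on the scale $p^{1-\beta}$. At a cost $O(p^{-\infty})$ we may thus drop the second term and insert $g(H)^2$, with $g=1$ near 1. Lemma 3(i) shows that the result is $O(p^{-\infty})$.

Up to the same error, $\rho_T*\mathcal N(p)=\operatorname{Tr}F(h^2P)$ for a smoothed step function $F$ with $\|F\|_{C^M}=O(p^{M\beta})$. Apply Lemma 4 and then choose $\beta<\epsilon/M$. All moments of $\rho$ of positive order vanish, so the convolution reproduces the Weyl terms up to $O(p^{-\infty})$. This proves (a), and also (b) when the support of $\hat\rho$ is small. ∎

## 4.3 Passage Through the Cusp

We return to the full cardioid. Away from $O$ the Melrose–Sjöstrand theorem applies [17, Theorem 24.5.3]. Outside the wave front sets of the source and of the Dirichlet data, the boundary wave front set $\mathrm{WF}_b(u)$ of a solution of the wave equation is a union of maximally extended rays.

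We call $u$ *regular at $(t,O)$* if, near that time, it is a smooth function of time with values in $L^2$ of a neighbourhood of $O$. By elliptic regularity $\mathrm{WF}_b(u)$ does not meet such a neighbourhood.

**Lemma 5.** *Let $u$ be a distribution in time with values in $H_0^1(\Omega)$ which solves the wave equation near time $t_1$. If $u$ is not regular at $(t_1,O)$, then a ray in $\mathrm{WF}_b(u)$ arrives at $O$ at time $t_1$.*

*Proof.* Suppose that no such ray exists. By the compactness noted in section 2, no singular ray arrives at $O$ during an interval around $t_1$. Choose $t_2<t_1$ in this interval with $t_1-t_2<t_0/2$, and take $\varepsilon\ll t_1-t_2$.

Let $\theta(t)$ rise from 0 to 1 on $[t_2-\varepsilon,t_2]$. Let $\chi$ be supported in $r\le\varepsilon$ and equal to 1 near $O$. Then $\theta u=u_1+u_2$, where $u_1$ and $u_2$ are the forward solutions with sources $\chi[\partial_t^2,\theta]u$ and $(1-\chi)[\partial_t^2,\theta]u$. By (11), $u_1$ is regular at $(t_1,O)$.

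Consequently $u_2$ has a first time $t_3\le t_1$ at which it is not regular at $O$. The rays issuing from the wave front set of its source are singular rays of $u$. They form a compact family and do not reach $O$. Until slightly after $t_1$ they therefore stay in $r\ge3d$, for some $d>0$. We take $d$ so small that the source vanishes in $r\le3d$.

Suppose that $u_2$ has a singularity in $d\le r\le2d$ at a time before $t_3+d/2$, and follow it backwards. Its ray cannot reach $O$ within time $d/2$. It cannot reach $O$ at an earlier time either, since $u_2$ is then regular there. So it comes from the source, which is impossible.

Thus $u_2$ is smooth in this annulus up to time $t_3+d/2$. Multiply $u_2$ by a cut-off which falls from 1 to 0 across the annulus. The product vanishes in the past and solves a wave equation whose source is smooth in time. It is therefore regular at $(t_3,O)$, a contradiction. ∎

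Visits to $O$ are uniformly separated. Every singularity can hence be followed backwards along a trajectory until it meets the data.

## 4.4 The Poisson Relation and the Shortest Orbit

**Theorem 4.** *For both symmetry classes of the cardioid, $\sum_j\cos p_j^\pm t$ is smooth at every $t>0$ outside $\mathcal L$.*

*Proof.* We transfer the trace to the boundary by Rellich's identity, as was done for smooth billiards in [19]. Let $\chi$ be radial, supported in $r<\varepsilon$, and equal to 1 near $O$. For a real normalized eigenfunction, the identity for the vector field $(1-\chi)q$ reads

$$2E_j=Q(\psi_j)+\int_\Gamma(1-\chi)(q\cdot n)(\partial_n\psi_j)^2ds,$$

where

$$Q(\psi)=\int\Big[2\sum_{a,b}\partial_a(\chi q_b)\,\partial_a\psi\,\partial_b\psi+\operatorname{div}(\chi q)\big(\psi P\psi-|\nabla\psi|^2\big)\Big].$$

Let $\iota$ be the identity or $\sigma$, with $\psi_j\circ\iota=\iota_j\psi_j$. Define

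$$\mathcal K(t,s,s')=\sum_j\frac{\sin p_jt}{p_j}\,\partial_n\psi_j(s)\,\partial_n\psi_j(s').$$

Then

$$\sum_j2\iota_jp_j\sin p_jt=\sum_j\iota_jQ(\psi_j)\frac{\sin p_jt}{p_j}+\int_\Gamma(1-\chi)(q\cdot n)\,\mathcal K(t,s,\iota s)\,ds.\tag{12}$$

It suffices to show that both terms on the right are smooth near a given $t_1>0$ outside $\mathcal L$.

*The first term.* By compactness, for small $\varepsilon$ no trajectory of duration close to $t_1$ joins the disc $r\le2\varepsilon$ to itself. Let $\chi_1$ be supported in this disc and equal to 1 near $\operatorname{supp}\chi$. For $\omega\in C_c^\infty$ supported near $t_1$, put

$$M_p=\int\omega(t)e^{-ipt}\,\frac{\sin t\sqrt P}{\sqrt P}\,dt .$$

Section 4.3 and the uniform boundedness principle give $\|\chi_1P^kM_p\chi_1\|=O(|p|^{-\infty})$ for every $k$. On a neighbourhood of $\operatorname{supp}\chi$, Caccioppoli's inequality bounds $\|\nabla u\|$ by $C(\|\chi_1u\|+\|\chi_1Pu\|)$. So the same decay holds with a localized gradient on each side.

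The Fourier transform of $\omega$ times the first term is a finite sum of traces of such operators, composed with $\iota$. Up to $O(|p|^{-\infty})$ in trace norm they have rank $O(p^2)$. Their traces are therefore $O(|p|^{-\infty})$.

*The second term.* For $t>0$ and up to sign, $\mathcal K$ is the kernel of the map sending Dirichlet data on $\mathbb R\times\Gamma$ to the normal derivative of the forward solution. Data of small support produce a solution which vanishes near $O$ while they act, so section 4.3 applies.

If this map is composed on both sides with pseudodifferential cut-offs not joined by a trajectory, the result is smoothing and has a smooth kernel. Hence $\mathrm{WF}(\mathcal K)$ contains only covectors with nonzero time component which belong to trajectories of duration $t$.

Restriction to $s'=\iota s$ and integration over $s$ are therefore allowed [17, §8.2]. A singularity survives only if the initial and final tangential momenta agree up to $\iota$. The trajectory is then closed, which is excluded. ∎

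*End of the proof of Theorem 1(b).* By Lemma 1 and Theorem 4, only the singularity at $t=\ell_0$ remains to be computed. By the preceding proof it occurs for $\iota=\sigma$, and comes from the two ends of the vertical chord. This chord is transversal and avoids $O$, so the geometrical-optics parametrix [11] applies.

The contribution of a single chord to $\int_0^\infty e^{ipt}\mathcal K\,dt$ has a complete expansion in $1/p$. Its leading term is $4\partial_n\partial_{n'}\frac i4H_0^{(1)}(p|q-q'|)$. For a chord of length $D$ at normal incidence this is

$$-\frac{4p^2e^{ipD+i\pi/4}}{\sqrt{8\pi pD}} .$$

At each of the two stationary points $q\cdot n=\ell_0/2$, and $D(s)=|q-\sigma q|$ has $D''=-2\kappa=-\sqrt3$. Stationary phase in (12) gives the contribution

$$-\frac{2\ell_0\,p}{\sqrt{\sqrt3\,\ell_0}}\,e^{ip\ell_0}\big(1+O(1/p)\big)$$

to $\sum_j2\sigma_jE_j/(E_j-p^2)$. Here $\sqrt3\,\ell_0=9/2$.

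Divide by $2p^2$ and take $2p/\pi$ times the imaginary part. The orbit then adds $-(2\sqrt2\,\ell_0/3\pi)\sin\ell_0p+O(1/p)$ to $\sum_j\sigma_j\delta(p-p_j)$. Each symmetry class receives $\pm\frac12$ of this. Integration in $p$ gives $\pm(\sqrt2/3\pi)\cos\ell_0p+O(1/p)$, and convolution with $\rho$ supplies the factor $\hat\rho(\ell_0)$. ∎

The amplitude and the signs agree with the value $\operatorname{Tr}M=-2.5$ and the Maslov indices listed for this orbit in [1].

# 5 Summary and Discussion

The saturation of the rigidity and of the mean number variance, found numerically in [1], has been proved for the unsmoothed spectrum of the cardioid billiard. The saturation values are asymptotic to $V$ and $2V$, and the mode fluctuations normalized by $\Delta_\infty$ have asymptotically mean zero and unit variance. The relevant scale is $\Lambda/\ell_0\sim\sqrt X/3$, and equation (7) shows that $\ell_0$ cannot be replaced by a larger length. Theorem 4 shows that any singularity of the wave trace not due to an ordinary closed ray must come from a closed trajectory through the cusp.

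The only change from the statistics of [1] is a smooth averaging window in place of a rectangular one. Chaos plays no role in the proofs, so the breakdown of the random-matrix laws for $L\gg\sqrt X$ holds for every admissible billiard.

Three findings of [1] remain unproved: the GOE spacing law, the logarithmic growth of $V$, and the Gaussian shape of $P(W)$. They appear to require information on arbitrarily long orbits, which the present method avoids.

# References

[1] A. Bäcker, F. Steiner, P. Stifter, *Spectral statistics in the quantized cardioid billiard*, chao-dyn/9412007.

[2] O. Bohigas, M.-J. Giannoni, C. Schmit, Phys. Rev. Lett. **52** (1984) 1.

[3] M. V. Berry, Proc. R. Soc. Lond. A **400** (1985) 229; Nonlinearity **1** (1988) 399.

[4] R. Aurich, J. Bolte, F. Steiner, Phys. Rev. Lett. **73** (1994) 1356.

[5] J. Bolte, *Semiclassical trace formulae and eigenvalue statistics in quantum chaos*, chao-dyn/9702003.

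[6] H. Bruus, N. D. Whelan, Nonlinearity **9** (1996) 1023.

[7] P. M. Bleher, J. L. Lebowitz, J. Stat. Phys. **74** (1994) 167.

[8] W. Luo, P. Sarnak, Commun. Math. Phys. **161** (1994) 419.

[9] Z. Rudnick, Geom. Funct. Anal. **33** (2023) 1581.

[10] J. Moy, *Smooth spectral statistics of random perturbations of Schrödinger operators near Anosov energy levels*, arXiv:2610.09869.

[11] K. G. Andersson, R. B. Melrose, Invent. Math. **41** (1977) 197; V. Guillemin, R. B. Melrose, Adv. Math. **32** (1979) 204.

[12] J. Wunsch, Math. Res. Lett. **9** (2002) 813; A. Vasy, Ann. of Math. **168** (2008) 749.

[13] M. Nursultanov, J. Rowlett, D. Sher, *The heat kernel on curvilinear polygonal domains in surfaces*, arXiv:1905.00259.

[14] R. L. Frank, S. Larson, *Riesz means asymptotics for Dirichlet and Neumann Laplacians on Lipschitz domains*, arXiv:2407.11808.

[15] W. Hunziker, I. M. Sigal, A. Soffer, *Minimal escape velocities*, math-ph/0002013.

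[16] R. Seeley, Amer. J. Math. **91** (1969) 889; V. Ivrii, *Microlocal Analysis and Precise Spectral Asymptotics*, Springer, 1998. The dyadic rescaling in Lemma 4 follows Ivrii's multiscale method.

[17] L. Hörmander, *The Analysis of Linear Partial Differential Operators*, vols. I and III, Springer.

[18] M. Ghomi, Geom. Funct. Anal. **14** (2004) 295.

[19] S. Eswarathasan, I. Polterovich, J. A. Toth, *Smooth billiards with a large Weyl remainder*, arXiv:1304.6440.
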